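# Point Processes on the Thoma Simplex: Correlation Functions from the Cauchy Identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Borodin's integral representation for the correlation functions of the point processes attached to the z-measures on the Thoma simplex, and of his Whittaker kernel formula for the lifted processes. The generating functional of the process is found in one step from the Cauchy identity and the Giambelli formula. No characters of symmetric groups, lattice approximations, or boundary values of analytic functions are needed. The formulas hold on the diagonals as well, so the simplicity of the processes follows at once.

**Contents**

- Introduction
- 1\. The correlation functions in all hyperoctants
  - 1.1. The distributions $I_d$
  - 1.2. Averaging the Cauchy identity
  - 1.3. The general formula
- 2\. Variables of the same sign
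  - 2.1. Reduction to one term
  - 2.2. Evaluation of the term
- 3\. The lifted correlation functions
  - 3.1. A determinantal formula
  - 3.2. The Whittaker kernel
- References

## Introduction

In this paper we give a new proof of the main results of A. Borodin's work [B1] (see also [B3]). These are an integral representation of all correlation functions of a two-parameter family of point processes, and a determinantal formula for the lifted processes. The processes come from harmonic analysis on the infinite symmetric group [KOV], [O]. We need only their definition, which we now recall.

The *Thoma simplex* $\Omega$ consists of the pairs $\omega=(\alpha|\beta)$ of nonincreasing sequences of nonnegative numbers with $\sum(\alpha_i+\beta_i)\le1$. The *Thoma measure* of $\omega$ is the probability measure
$$
\nu_\omega=\sum_i\alpha_i\delta_{\alpha_i}+\sum_i\beta_i\delta_{-\beta_i}+\Bigl(1-\sum_i(\alpha_i+\beta_i)\Bigr)\delta_0
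$$
on $[-1,1]$. We specialize the power sums by $\mathbf p_k(\omega)=\int x^{k-1}\nu_\omega(dx)$. Then every symmetric function, in particular every Schur function $\mathbf s_\lambda$, becomes a function on $\Omega$.

Suppose that either $z'=\bar z\notin\mathbb Z$, or $z,z'\in(m,m+1)$ for some $m\in\mathbb Z$. Put $t=zz'>0$. For $p,q\in\mathbb Z_{\ge0}^d$ set
$$
m_d(p,q)=\frac{t^d}{(t)_{\sum(p_i+q_i+1)}}\prod_{i=1}^d\frac{(1+z)_{p_i}(1+z')_{p_i}(1-z)_{q_i}(1-z')_{q_i}}{p_i!\,q_i!}\cdot\det\left[\frac1{p_i+q_j+1}\right],
$$
where $(c)_k=c(c+1)\cdots(c+k-1)$. The probability measure $P_{zz'}$ on $\Omega$ is defined in [O, §§1–2] by the expectations
$$
\mathbb E\,\mathbf s_\lambda(\omega)=m_d(p,q),\qquad \lambda=(p_1,\dots,p_d\,|\,q_1,\dots,q_d)\ \text{ in Frobenius notation}.\tag{0.1}
$$
We use no other property of this measure.

Let $X=X(\omega)$ be the random configuration in $\mathbb R^*=\mathbb R\setminus\{0\}$ whose particles are the nonzero numbers among $\alpha_i$ and $-\beta_i$. At most $1/\delta$ particles lie outside $(-\delta,\delta)$. The $n$th *correlation measure* is the symmetric Radon measure on $(\mathbb R^*)^n$ given by
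$$
\langle\rho_n,\psi\rangle=\mathbb E\sum\psi(x_1,\dots,x_n).
$$
The sum runs over ordered $n$-tuples of different particles, whose positions may coincide. The *correlation function* is $\rho_n$ viewed as a distribution, that is, a generalized function. For $f\in C_c^\infty(\mathbb R^*)$ the definition gives
$$
\mathbb E\prod_{x\in X}\bigl(1+\varepsilon f(x)\bigr)=1+\sum_{n\ge1}\frac{\varepsilon^n}{n!}\langle\rho_n,f^{\otimes n}\rangle.\tag{0.2}
$$

We know of three earlier approaches to these functions. In [B1] they are extracted from auxiliary "controlling measures", whose moments involve characters of symmetric groups. The moment problem is split into pieces by a reformulation of the Murnaghan–Nakayama rule. The pieces are solved, those supported on the diagonals are discarded, and the rest are reindexed.

The second approach [BO2] obtains the lifted process as a scaling limit of determinantal processes on a lattice. One has to find the lattice kernel (see also [Ok]) and then justify the limit.

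The third approach, due to Borodin, Olshanski and Strahov [BOS], is the shortest and the closest to ours. They use the Giambelli formula and the generating series of hook Schur functions to prove a determinantal identity for averages of analogs of characteristic polynomials. This identity of formal series must be turned into one of analytic functions. The lifted correlation functions are then read off from jumps across the real axis. For some of the technical details, [BOS, §5] refers to earlier papers.

We use the same two facts about Schur functions, but insert them into the Cauchy identity. This evaluates $\mathbb E\exp\int g\,d\nu_\omega$ for polynomial $g$, and hence, by the Weierstrass theorem, for smooth $g$. The choice
$$
g(x)=|x|^{-1}\log\bigl(1+\varepsilon f(x)\bigr)
$$
gives (0.2), and so all the correlation functions at once. The factor $|x|^{-1}$ prevents a direct moment problem for $\rho_n$ (see [BO1, §4]), but here it is harmless because $f$ vanishes near $0$. The algebraic step, summing a product of two Giambelli determinants over partitions, is familiar from the theory of tau functions; see for example [BFH], [GL].

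Chapter 1 carries out this argument and proves the general formula [B1, Theorem 1.7.3]. Its Sections 1.2 and 1.3 are the new part of the paper. Chapter 2 deduces the integral representation for variables of one sign [B1, Theorem 2.2.1]. Chapter 3 deduces the determinantal formulas [B1, Theorems 3.3.1 and 3.3.4] and the simplicity of the processes [B1, Theorem 2.5.1].

The distributions of Section 1.1, the variables $a_i,b_i$ of Chapter 2, the lifting, and the final integration by parts are Borodin's. We prove everything we need about them, and assume no statement of [B1]. We do not discuss the Lauricella expansions and the asymptotics that [B1] derives from the main formulas.

## 1. The correlation functions in all hyperoctants

### 1.1. The distributions $I_d$

We first write the numbers $m_d(p,q)$ as moments, following [B1, 1.6]. For later analytic continuation, the construction is made for three *independent* parameters $z,z',t\in\mathbb C$ with $\Re t>0$.

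The function $\phi_c(u)=u_+^c/\Gamma(c+1)$, $\Re c>-1$, extends by the rule $\phi_{c-1}=\phi_c'$ to a family of distributions that is entire in $c$ [GS, Chapter I]. It satisfies $u^k\phi_c=(c+1)_k\phi_{c+k}$. Consider the product
$$
\phi_{c_1}(u_1)\cdots\phi_{c_m}(u_m)\,\phi_{c_0}(1-u_1-\dots-u_m).\tag{1.1}
$$
The arguments that vanish at any given point of $\mathbb R^m$ form part of an affine coordinate system. Locally, then, (1.1) is a tensor product times a smooth function. Hence it is a distribution supported in the standard simplex, and it is entire in $c_0,\dots,c_m$. By Dirichlet's integral and analytic continuation, its value on the function $1$ is $1/\Gamma(c_0+\dots+c_m+m+1)$.

It follows that the distributions
$$
B_z(\xi)=\phi_z(\xi)\phi_{-z-1}(1-\xi),\qquad
D_d(u,v)=\Gamma(t)\prod_{i=1}^d\phi_{z'}(u_i)\phi_{-z'}(v_i)\cdot\phi_{t-d-1}\Bigl(1-\sum_{i=1}^d(u_i+v_i)\Bigr)
$$
have the moments
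$$
\langle B_z,\xi^k\rangle=\frac{(1+z)_k}{k!},\qquad
\Bigl\langle D_d,\prod_iu_i^{p_i}v_i^{q_i}\Bigr\rangle=\frac{\prod_i(1+z')_{p_i}(1-z')_{q_i}}{(t)_{\sum(p_i+q_i+1)}}.\tag{1.2}
$$
For a smooth function $\Psi(r,s)$ of $r,s\in\mathbb R^d$ put
$$
\langle I_d,\Psi\rangle=\sum_{\sigma\in S_d}\operatorname{sgn}\sigma\int_{[0,1]^d}\Bigl\langle D_d(u,v)\prod_{i=1}^dB_z(\xi_i)B_{-z}(\eta_i),\ \Psi(r,s)\Bigr\rangle\,dw,\tag{1.3}
$$
where in the term indexed by $\sigma$ we substitute
$$
r_i=u_iw_i\xi_i,\qquad s_{\sigma(i)}=v_{\sigma(i)}w_i\eta_i .
$$

**Proposition 1.1.1.** *$I_d$ is a distribution supported in $[0,1]^{2d}$ and holomorphic in $(z,z',t)$. If $t=zz'$, then*
$$
t^d\Bigl\langle I_d,\prod_ir_i^{p_i}s_i^{q_i}\Bigr\rangle=m_d(p,q)\qquad\text{for all }p,q\in\mathbb Z_{\ge0}^d .
$$

*Proof.* Each term of (1.3) is the image of a holomorphic family of distributions, supported in a unit cube, under a polynomial map that sends this cube into $[0,1]^{2d}$. On a monomial, (1.3) splits into the moments (1.2) and the factor
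$$
\sum_\sigma\operatorname{sgn}\sigma\prod_i\int_0^1w_i^{p_i+q_{\sigma(i)}}dw_i=\det\left[\frac1{p_i+q_j+1}\right].\qquad\square
$$

### 1.2. Averaging the Cauchy identity

In the rest of this chapter $t=zz'$. We need three classical identities: the Cauchy identity [M, I.4], the Giambelli formula [M, I.3, Ex. 9], and the generating series of hook Schur functions [M, I.3, Ex. 14]. They read
$$
\exp\sum_{k\ge1}\frac{\mathbf p_k\otimes\mathbf p_k}k=\sum_\lambda\mathbf s_\lambda\otimes\mathbf s_\lambda,\tag{1.4}
$$
$$
\mathbf s_{(p_1,\dots,p_d|q_1,\dots,q_d)}=\det\bigl[\mathbf s_{(p_i|q_j)}\bigr],\tag{1.5}
$$
$$
\exp\sum_{k\ge1}\frac{\mathbf p_k}k\bigl(r^k-(-s)^k\bigr)=1+(r+s)\sum_{p,q\ge0}\mathbf s_{(p|q)}r^ps^q.\tag{1.6}
$$

**Proposition 1.2.1.** *Let $g=\sum_{j\ge1}\varepsilon^jg_j$ be a formal series with coefficients $g_j\in C^\infty(\mathbb R)$, and let*
$$
Q(r,s)=\frac{e^{rg(r)+sg(-s)}-1}{r+s}.
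$$
*Then, as formal series in $\varepsilon$,*
$$
\mathbb E\exp\int g\,d\nu_\omega=1+\sum_{d\ge1}\frac{t^d}{d!}\Bigl\langle I_d,\prod_{i=1}^dQ(r_i,s_i)\Bigr\rangle.\tag{1.7}
$$

*Proof.* Put $h(x)=xg(x)$. We have
$$
Q=\sum_{k\ge1}\frac{(r+s)^{k-1}\ell^{\,k}}{k!},\qquad
\ell(r,s)=\frac{h(r)-h(-s)}{r+s}=\int_0^1h'\bigl(\theta r-(1-\theta)s\bigr)d\theta .
$$
Thus $Q$ is divisible by $\varepsilon$, and its coefficients are smooth functions on $\mathbb R^2$ that depend continuously on the $g_j$ in the $C^\infty$ topology.

The $I_d$ have compact support, and the $\nu_\omega$ are probability measures on $[-1,1]$. So the coefficient of $\varepsilon^n$ on either side of (1.7) is a continuous function of $g_1,\dots,g_n\in C^\infty(\mathbb R)$. Polynomials are dense in $C^\infty(\mathbb R)$, and we may therefore assume that all $g_j$ are polynomials.

Write $h(x)=\sum_{k\ge1}c_kx^k/k$ with $c_k\in\varepsilon\mathbb C[[\varepsilon]]$. Let $\mathbf s_\lambda[c]$ be the image of $\mathbf s_\lambda$ under $\mathbf p_k\mapsto c_k$. Modulo a fixed power of $\varepsilon$, only finitely many monomials in the $c_k$ are nonzero, so all the sums below are finite modulo that power.

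Since $\int g\,d\nu_\omega=\sum_kc_k\mathbf p_k(\omega)/k$, identity (1.4) gives
$$
\mathbb E\exp\int g\,d\nu_\omega=\sum_\lambda\mathbf s_\lambda[c]\;\mathbb E\,\mathbf s_\lambda(\omega).\tag{1.8}
$$
By (1.6), $Q(r,s)=\sum_{p,q}\mathbf s_{(p|q)}[c]\,r^ps^q$. By Proposition 1.1.1, the $d$th term of (1.7) is therefore
$$
\frac1{d!}\sum_{p,q\in\mathbb Z^d_{\ge0}}m_d(p,q)\prod_i\mathbf s_{(p_i|q_i)}[c]
=\sum_{\substack{p_1>\dots>p_d\ge0\\ q_1>\dots>q_d\ge0}}m_d(p,q)\det\bigl[\mathbf s_{(p_i|q_j)}[c]\bigr].
$$
The equality holds because $m_d$ is skew-symmetric in $p$ and in $q$. By (1.5) and (0.1), the last sum is the part of (1.8) coming from the diagrams with $d$ diagonal boxes. $\square$

### 1.3. The general formula

Let $\Phi_{n,d}$ be the set of injective maps
$$
\varphi:\{1,\dots,n\}\to\{1,1',\dots,d,d'\}
$$
whose image meets every pair $\{i,i'\}$. It is empty unless $n/2\le d\le n$. Put $y_i=r_i$ and $y_{i'}=-s_i$. For $\psi\in C_c^\infty((\mathbb R^*)^n)$ and $\varphi\in\Phi_{n,d}$ set
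$$
\psi_\varphi(r,s)=\frac{\psi(y_{\varphi(1)},\dots,y_{\varphi(n)})}{\prod_{i=1}^d(r_i+s_i)},
$$
with the value $0$ wherever the numerator vanishes.

This is an admissible test function for $I_d$. Indeed, choose $\delta>0$ such that $\psi(x)=0$ whenever some $|x_k|\le\delta$. In the region where all $r_i,s_i>-\delta/2$, the numerator can be nonzero only if all $r_i+s_i>\delta/2$. So in this neighborhood of $[0,\infty)^{2d}$ the function $\psi_\varphi$ is smooth, and each of its derivatives is bounded in terms of the derivatives of $\psi$.

**Theorem 1.3.1.** *For every $n\ge1$ and $\psi\in C_c^\infty((\mathbb R^*)^n)$,*
$$
\langle\rho_n,\psi\rangle=\sum_{n/2\le d\le n}\frac{t^d}{d!}\sum_{\varphi\in\Phi_{n,d}}\langle I_d,\psi_\varphi\rangle.\tag{1.9}
$$

*Proof.* Both sides are symmetric distributions in $\psi$. By polarization and the density of the span of tensor products, it suffices to take $\psi=f^{\otimes n}$ with $f\in C_c^\infty(\mathbb R^*)$.

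Apply Proposition 1.2.1 to $g(x)=|x|^{-1}\log(1+\varepsilon f(x))$. The coefficients of $g$ are smooth and vanish near $0$. By the definition of $\nu_\omega$,
$$
\exp\int g\,d\nu_\omega=\prod_{x\in X}\bigl(1+\varepsilon f(x)\bigr).
$$
In a neighborhood of the quadrant $r,s\ge0$ we have $e^{rg(r)+sg(-s)}=(1+\varepsilon f(r))(1+\varepsilon f(-s))$. Hence
$$
\mathbb E\prod_{x\in X}\bigl(1+\varepsilon f(x)\bigr)=1+\sum_{d\ge1}\frac{t^d}{d!}\Bigl\langle I_d,\prod_{i=1}^d\frac{\varepsilon f(r_i)+\varepsilon f(-s_i)+\varepsilon^2f(r_i)f(-s_i)}{r_i+s_i}\Bigr\rangle.
$$
Expand the product on the right. Its terms of degree $n$ in $\varepsilon$ correspond to the $n$-element subsets of $\{1,1',\dots,d,d'\}$ that meet every pair. Each such subset is the image of exactly $n!$ maps $\varphi\in\Phi_{n,d}$. Comparison with (0.2) gives (1.9). $\square$

**Remark 1.3.2.** In the notation of [B1, 1.7], the term $\frac{t^d}{d!}\langle I_d,\psi_\varphi\rangle$ is $\langle\varphi H_d,\psi\rangle$. Thus (1.9) is [B1, Theorem 1.7.3], without the assumption made there that the variables are pairwise distinct.

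## 2. Variables of the same sign

### 2.1. Reduction to one term

Exchanging $\alpha$ and $\beta$ multiplies $\mathbf p_k$ by $(-1)^{k-1}$, and so replaces $\mathbf s_\lambda$ by the Schur function of the transposed diagram. By (0.1), the reflection $X\mapsto-X$ amounts to the change $(z,z')\mapsto(-z,-z')$. It is therefore enough to treat positive variables.

Let $\psi\in C_c^\infty((0,\infty)^n)$. If the image of $\varphi$ contains a primed index, then $\psi_\varphi$ vanishes near the support of $I_d$. The remaining terms of (1.9) have $d=n$ and $\varphi\in S_n$. They are all equal, since $I_n$ is invariant under permutations of the pairs $(r_i,s_i)$. Thus
$$
\langle\rho_n,\psi\rangle=t^n\langle I_n,\Psi\rangle,\qquad\Psi(r,s)=\frac{\psi(r)}{\prod_i(r_i+s_i)}.\tag{2.1}
$$

### 2.2. Evaluation of the term

Put $U(a)=\phi_{-z}(a)\phi_{z'}(1+a)$ and $V(b)=\phi_{-z'}(b)\phi_z(1+b)$. For $x\in(0,\infty)^n$ let
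$$
R_n(x)=\int\prod_{i=1}^nU(a_i)V(b_i)\cdot\det\left[\frac1{1+a_i+b_j}\right]\phi_{t-n-1}\Bigl(1-\sum_{i=1}^nx_i(1+a_i+b_i)\Bigr)da\,db.
$$
This is an ordinary integral over $a_i,b_i>0$ when the independent parameters satisfy
$$
-1<\Re z<0,\qquad-1<\Re z'<1,\qquad\Re t>n.\tag{2.2}
$$

For $x$ in the open simplex $\Delta_n=\{x_i>0,\ \sum x_i<1\}$ it has a meaning for all parameters. Substitute $(a_i,b_i)=x_i^{-1}(1-\sum_jx_j)\,(a_i',b_i')$. Then $R_n(x)$ becomes the value of the distribution
$$
\prod_i\phi_{-z}(a_i')\phi_{-z'}(b_i')\cdot\phi_{t-n-1}\Bigl(1-\sum_i(a_i'+b_i')\Bigr),
$$
which is of type (1.1), on a function that is analytic in $a',b',x,z,z',t$ near the support. So $R_n$ is smooth on $\Delta_n$ and holomorphic in the parameters.

**Theorem 2.2.1.** *On $\Delta_n$ the measure $\rho_n$ has the density $t^n\Gamma(t)R_n(x)$.*

We deduce this from the following computation.

**Lemma 2.2.2.** *Assume (2.2). For $\psi\in C_c^\infty((0,\infty)^n)$ and $\Psi$ as in (2.1),*
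$$
\langle I_n,\Psi\rangle=\Gamma(t)\int\psi(x)R_n(x)\,dx.
$$

*Proof of Lemma 2.2.2.* Consider the term of (1.3) indexed by $\sigma$. Write $x_i=r_i=u_iw_i\xi_i$ and $b_i=v_i/x_i$, so that
$$
\Psi=\psi(x)\prod_i\frac1{x_i\,(1+b_{\sigma(i)}w_i\eta_i)}.
$$
For $c>-1$ we have $\langle B_{-z}(\eta),(1+c\eta)^{-1}\rangle=(1+c)^{z-1}$. Indeed, for $|c|<1$ this is the binomial series, by (1.2), and both sides are analytic in $c$.

Pairing in $\eta$ thus turns $\Psi$ into $\psi(x)\prod_ix_i^{-1}(1+b_{\sigma(i)}w_i)^{z-1}$. This function is bounded on the domain of integration. Under (2.2) both $D_n$ and $B_z$ are integrable functions, so the remaining integral converges absolutely.

For fixed $w$, pass to the variables $x,a,b$ by
$$
u_i=x_i(1+a_i),\qquad v_i=x_ib_i,\qquad\xi_i=\frac1{(1+a_i)w_i}.
$$
Then $du_i\,dv_i\,d\xi_i=x_i\xi_i\,dx_i\,da_i\,db_i$, and
$$
\phi_{z'}(u_i)\phi_{-z'}(v_i)=\phi_{z'}(1+a_i)\phi_{-z'}(b_i),\qquad
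\xi_iB_z(\xi_i)=\frac{\phi_{-z-1}\bigl((1+a_i)w_i-1\bigr)}{\Gamma(1+z)}.
$$
Apart from $\operatorname{sgn}\sigma$, our term becomes
$$
\Gamma(t)\int_{x,a,b>0}\psi(x)\,\phi_{t-n-1}\Bigl(1-\sum_ix_i(1+a_i+b_i)\Bigr)\prod_i\phi_{z'}(1+a_i)\phi_{-z'}(b_i)J(a_i,b_{\sigma(i)})\,dx\,da\,db,
$$
where
$$
J(a,b)=\frac1{\Gamma(1+z)}\int_0^1\phi_{-z-1}\bigl((1+a)w-1\bigr)(1+bw)^{z-1}dw.
$$
Put $\theta=\dfrac{(1+a)w-1}{1+bw}$, so that $d\theta=\dfrac{1+a+b}{(1+bw)^2}\,dw$. This gives
$$
J(a,b)=\frac1{\Gamma(1+z)(1+a+b)}\int_0^{a/(1+b)}\phi_{-z-1}(\theta)\,d\theta=\frac{\phi_{-z}(a)\phi_z(1+b)}{1+a+b}.
$$
The signed sum over $\sigma$ produces the determinant in $R_n$. $\square$

*Proof of Theorem 2.2.1.* For $\psi\in C_c^\infty(\Delta_n)$, both sides of Lemma 2.2.2 are holomorphic in $(z,z',t)$ on the connected domain $\Re t>0$. Hence they agree on all of it. Put $t=zz'$ and use (2.1). $\square$

## 3. The lifted correlation functions

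### 3.1. A determinantal formula

The *lifted process* is the random configuration $\tau X$, where $\tau>0$ is independent of $X$ and has the density $\tau^{t-1}e^{-\tau}/\Gamma(t)$. At most $\tau/\delta$ of its particles lie outside $(-\delta,\delta)$. Its correlation measures $\tilde\rho_n$ are therefore Radon measures, and
$$
\langle\tilde\rho_n,\psi\rangle=\int_0^\infty\frac{\tau^{t-1}e^{-\tau}}{\Gamma(t)}\,\langle\rho_n,\psi(\tau\,\cdot)\rangle\,d\tau.\tag{3.1}
$$

For $x,y>0$ put
$$
M(x,y)=\iint U(a)V(b)\,\frac{e^{-x(a+1/2)-y(b+1/2)}}{1+a+b}\,da\,db.
$$
Here a tempered distribution supported in the quadrant $a,b\ge0$ is paired with a function that decreases rapidly, with all its derivatives, on $a,b>-1/4$. Hence $M$ is smooth in $x,y$ and entire in $z,z'$.

**Theorem 3.1.1.** *On $(0,\infty)^n$ the measure $\tilde\rho_n$ has the density $\det[\,t\,M(x_i,x_j)]_{i,j=1}^n$.*

*Proof.* Let $\psi$ and $\Psi$ be as in (2.1). Replacing $\psi$ by $\psi(\tau\,\cdot)$ replaces $\Psi$ by $\Psi_\tau(r,s)=\tau^n\Psi(\tau r,\tau s)$. By (2.1) and (3.1), it suffices to prove that
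$$
\int_0^\infty\frac{\tau^{t-1}e^{-\tau}}{\Gamma(t)}\langle I_n,\Psi_\tau\rangle\,d\tau=\int\psi(x)\det[M(x_i,x_j)]\,dx.\tag{3.2}
$$
We do this for independent $z,z',t$ with $\Re t>0$.

The right-hand side is holomorphic in the parameters. To see that the left-hand side is too, cut $\Psi$ off outside a neighborhood of $[0,\infty)^{2n}$, so that each of its derivatives is bounded on $\mathbb R^{2n}$ (see 1.3). This does not change the pairings. By the uniform boundedness principle, the $I_n$ are bounded by a single $C^N$ norm when the parameters range over a compact set. So $\langle I_n,\Psi_\tau\rangle$ grows at most polynomially in $\tau$, locally uniformly in the parameters. It also vanishes for small $\tau$, because $\Psi_\tau$ is then zero near $[0,1]^{2n}$. This proves holomorphy.

We may therefore assume (2.2), where all the integrals below converge absolutely. By Lemma 2.2.2, the left-hand side of (3.2) equals
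$$
\int\psi(x)\int_0^\infty\tau^{t-n-1}e^{-\tau}R_n(x/\tau)\,d\tau\,dx.
$$
For $L>0$,
$$
\int_0^\infty\tau^{t-n-1}e^{-\tau}\phi_{t-n-1}(1-L/\tau)\,d\tau=\int_0^\infty e^{-\tau}\phi_{t-n-1}(\tau-L)\,d\tau=e^{-L}.\tag{3.3}
$$
Taking $L=\sum x_i(1+a_i+b_i)$, we find that the inner integral is
$$
\int\prod_iU(a_i)e^{-x_i(a_i+1/2)}\prod_jV(b_j)e^{-x_j(b_j+1/2)}\cdot\det\left[\frac1{1+a_i+b_j}\right]da\,db=\det[M(x_i,x_j)].\qquad\square
$$

**Remark 3.1.2.** The same averaging applies to each term of (1.9). By (3.3), with $d$ in place of $n$, it replaces $D_d$ in (1.3) by $\prod_i\phi_{z'}(u_i)\phi_{-z'}(v_i)e^{-u_i-v_i}$. Then $I_d$ turns into $\det[N(r_i,s_j)]$, where $N$ is the result for $d=1$. This is [B1, Theorem 3.2.6], from which the later paper [B2] derives a determinantal formula for variables of both signs. We shall not use it.

### 3.2. The Whittaker kernel

For $x>0$, the Whittaker function $W_{\kappa,\mu}(x)$ is entire in $\kappa,\mu$, is even in $\mu$, and satisfies [E, 6.5 and 6.9]
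$$
\int\phi_{\mu-\kappa-1/2}(a)\,(1+a)^{\mu+\kappa-1/2}e^{-x(a+1/2)}da=x^{-\mu-1/2}W_{\kappa,\mu}(x).\tag{3.4}
$$
From now on $\mu=(z-z')/2$. Put
$$
\mathcal W_\pm(x)=x^{-1/2}\,W_{\frac{z+z'\pm1}2,\,\mu}(x),\qquad
K(x,y)=\frac1{\Gamma(z)\Gamma(z')}\,\frac{\mathcal W_+(x)\mathcal W_-(y)-\mathcal W_-(x)\mathcal W_+(y)}{x-y},
$$
with $K(x,x)$ defined by continuity.

**Theorem 3.2.1.** *On $(0,\infty)^n$ the measure $\tilde\rho_n$ has the density $\det[K(x_i,x_j)]_{i,j=1}^n$. The same holds on $(-\infty,0)^n$ with $x_i,z,z'$ replaced by $-x_i,-z,-z'$.*

*Proof.* A factor $(x/y)^\mu$ in a kernel does not affect these determinants. By Theorem 3.1.1 and Section 2.1, it is enough to show that
$$
zz'M(x,y)=(x/y)^\mu K(x,y)\qquad(x\ne y).
$$
Both sides are entire in $z,z'$, so we may assume $\Re z,\Re z'<-1$. Then $U$ and $V$ are $C^1$ functions that vanish on the negative half-line.

We integrate by parts as in [B1, 3.3]. The operator $\partial_a-\partial_b$ annihilates $1+a+b$ and multiplies the exponential in $M$ by $y-x$. Moreover, for $a,b>0$,
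$$
(\partial_a-\partial_b)(UV)=\Bigl(-\frac za+\frac{z'}{1+a}+\frac{z'}b-\frac z{1+b}\Bigr)UV=(1+a+b)\Bigl(\frac{z'}{(1+a)b}-\frac z{a(1+b)}\Bigr)UV.
$$
Using $c\,\phi_c(a)/a=\phi_{c-1}(a)$, we obtain
$$
\begin{aligned}
(x-y)\,zz'M(x,y)=\frac1{\Gamma(z)\Gamma(z')}\iint\Bigl[\,&\phi_{-z-1}(a)(1+a)^{z'}\,\phi_{-z'}(b)(1+b)^{z-1}\\
-\,&\phi_{-z}(a)(1+a)^{z'-1}\,\phi_{-z'-1}(b)(1+b)^{z}\Bigr]e^{-x(a+1/2)-y(b+1/2)}\,da\,db.
\end{aligned}
$$
The variables have separated. Apply (3.4) with $-\mu$ to the integrals over $a$, and with $\mu$ to those over $b$. The first term gives $x^\mu\mathcal W_+(x)\,y^{-\mu}\mathcal W_-(y)$, and the second gives $-x^\mu\mathcal W_-(x)\,y^{-\mu}\mathcal W_+(y)$. $\square$

**Corollary 3.2.2.** *With probability one, no two particles of $X$ occupy the same position.*

*Proof.* By Theorem 3.2.1, $\tilde\rho_2$ gives no mass to the diagonal of $(\mathbb R^*)^2$. That mass is the expected number of ordered pairs of coinciding particles in $\tau X$, which is the same as in $X$. $\square$
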